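\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\imp}{\mathbin{\Rightarrow}}
\newcommand{\dimp}{\mathbin{\Leftarrow}}
\newcommand{\nx}{{\bigcirc}}
\newcommand{\ps}{\Diamond}
\newcommand{\nec}{\Box}
\newcommand{\until}{\mathbin{\mathsf U}}
\newcommand{\since}{\mathbin{\mathsf S}}
\newcommand{\step}{\rightsquigarrow}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\gtl}{\mathsf{GTL}}
\newcommand{\ltl}{\mathsf{LTL}}
\newcommand{\lan}{\mathcal L}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Stretching the truth: A short proof that\\
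G\"odel temporal logic is PSPACE-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aguilera, Di\'eguez, Fern\'andez-Duque, and McLean showed that linear temporal
logic over a G\"odel--Dummett base has the same validities under real-valued and
bi-relational semantics, and that it is \textsc{pspace}-complete. We give a short
proof of both facts that makes no use of quasimodels. Every countermodel has a
finite initial segment that ends in a loop, provided that truth values are
considered only up to their order. Conversely, we obtain a real countermodel by
repeating such a loop and rescaling each copy with a piecewise linear bijection of
$[0,1]$. The argument also covers `until' and the past tenses.
\end{abstract}

\section{Introduction}

G\"odel temporal logic ($\gtl$) combines the tenses of linear temporal logic
($\ltl$) with the connectives of G\"odel--Dummett logic, including coimplication.
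It can be read as a fuzzy logic, with truth values in $[0,1]$, or as a
superintuitionistic logic, interpreted on bi-relational frames. Aguilera,
Di\'eguez, Fern\'andez-Duque, and McLean~\cite{ADFM22} proved that the two readings
give one logic and that this logic is \textsc{pspace}-complete.

The obstacle to the classical proof is that `eventually' denotes a supremum and
`henceforth' an infimum. These need not be attained, and the finite model property
fails. Both \cite{ADFM22} and its journal version~\cite{ADFM25} therefore work with
quasimodels, which are labelled unions of chains carrying a convex, fully confluent
successor relation. A bisimulation quotient and a convex closure produce a finite
quasimodel, and a queue of defects is used to unwind it into a model. A further
periodicity argument gives the space bound. The two semantics are compared
separately, by a L\"owenheim--Skolem argument and a continuous embedding of a
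countable chain into the reals.

We will see that all of this can be replaced by one observation about the unit
interval. Suppose that $\ps\psi$ has value $d$ at some instant, and that $c$ is the
next smaller value taken by a subformula at that instant. At some point $\psi$ must
exceed $c$. If it stays below $d$, an increasing bijection of $[0,1]$ can push its
value as close to $d$ as we like without moving any of the values we started with.
Such a bijection respects all the connectives. So it is enough to find a loop in
which $\psi$ exceeds $c$ once, and to push harder on later passes through the loop.
Finding the loop is no more difficult than for $\ltl$, and can be done whatever
complete chain the truth values come from. This is why the equivalence of the two
semantics falls out of the same argument. The only results we quote are Savitch's
theorem and the \textsc{pspace}-hardness of $\ltl$.

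The ingredients have precedents. The shape of the algorithm is that of Sistla and
Clarke~\cite{SC85}. Recording only the order of finitely many values is standard in
constraint $\ltl$~\cite{BC02,DD07}. Recovering unattained extrema from infinitely
many rescaled copies of a structure is the idea behind the work of Caicedo,
Metcalfe, Rodr\'iguez, and Rogger on G\"odel modal logics~\cite{CMRR13,CMRR17};
Borgwardt, Distel, and Pe\~naloza~\cite{BDP14} use related methods for G\"odel
description logics. In those settings the copies are alternative successors of a
world, whereas ours must follow one another in time. Toru\'nczyk and
Zeume~\cite{TZ22} decide emptiness for tree register automata with supremum and
infimum constraints, by a reduction to parity automata. Their witnesses, which must
exceed stored values lying below a supremum, are close to our notion of fulfilment.
What we add is the lasso criterion of Theorem~\ref{thm:lasso}, with its direct
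proof. Lemma~\ref{lem:realtobi} and the reduction in Proposition~\ref{prop:hard}
are the two easy steps of \cite{ADFM22}; we keep them and include their proofs.

\subsubsection*{Structure of paper}
Section~\ref{sec:syntax} fixes the logic and states the theorem, and
Section~\ref{sec:chains} views bi-relational models as models with values in a
chain. Section~\ref{sec:lassos} introduces lassos. We turn lassos into real models
in Section~\ref{sec:unwind} and extract lassos from models in
Section~\ref{sec:extract}. Section~\ref{sec:pspace} gives the complexity bounds and
completes the proof. Section~\ref{sec:past} lists the changes needed for the larger
language of \cite{ADFM25}.

\section{Syntax and semantics}\label{sec:syntax}

The formulas of the language $\lan$ are built from $\bot$ and countably many
variables using the connectives $\wedge,\vee,\imp,\dimp$ and the tenses $\nx$
(next), $\ps$ (eventually), and $\nec$ (henceforth). We abbreviate $\psi\imp\bot$
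by $\neg\psi$ and $\bot\imp\bot$ by $\top$.

By a \define{chain} we mean a complete linear order $C$ with least element $0$ and
greatest element $1\neq0$. On a chain, $\wedge$ is minimum, $\vee$ is maximum, and
\[
c\imp d=\begin{cases}1&\text{if }c\le d,\\ d&\text{otherwise,}\end{cases}
\qquad\qquad
c\dimp d=\begin{cases}0&\text{if }c\le d,\\ c&\text{otherwise.}\end{cases}
\]
Any strictly increasing map that preserves $0$ and $1$ commutes with these four
operations. The symbol $*$ will range over them.

\begin{definition}[chain-valued semantics]
A \define{flow} is a set $T$ with a function $S\colon T\to T$. A
\define{$C$-valuation} on it is a map $V\colon\lan\times T\to C$ satisfying
\begin{gather*}
V(\bot,t)=0,\qquad V(\alpha*\beta,t)=V(\alpha,t)*V(\beta,t),\qquad
V(\nx\psi,t)=V(\psi,S(t)),\\
V(\ps\psi,t)=\sup_{k\in\N}V(\psi,S^k(t)),\qquad
V(\nec\psi,t)=\inf_{k\in\N}V(\psi,S^k(t)).
\end{gather*}
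A formula $\varphi$ is \define{$C$-falsifiable} if $V(\varphi,t)<1$ for some flow,
some $C$-valuation $V$, and some $t$. When $C=[0,1]$ we speak of \define{real}
valuations and real falsifiability.
\end{definition}

Replacing $V$ by $(\psi,k)\mapsto V(\psi,S^k(t))$, we may always take the flow to
be $\N$ with the successor function, and the falsifying instant to be $0$.

\begin{definition}[bi-relational semantics]
A \define{bi-relational model} consists of a linear order $(W,\le)$, a flow
$(T,S)$, and sets $\val\psi\subseteq W\times T$ for $\psi\in\lan$. For each variable
$p$ the set $\val p$ must be downward closed in the first coordinate. The symbols
$\bot,\wedge,\vee$ are interpreted as $\varnothing,\cap,\cup$, and
\begin{align*}
(w,t)\in\val{\alpha\imp\beta}&\iff
 (v,t)\in\val\alpha\setminus\val\beta\text{ for no }v\le w,\\
(w,t)\in\val{\alpha\dimp\beta}&\iff
 (v,t)\in\val\alpha\setminus\val\beta\text{ for some }v\ge w,\\
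(w,t)\in\val{\nx\psi}&\iff (w,S(t))\in\val\psi,\\
(w,t)\in\val{\ps\psi}&\iff (w,S^k(t))\in\val\psi\text{ for some }k\in\N,\\
(w,t)\in\val{\nec\psi}&\iff (w,S^k(t))\in\val\psi\text{ for all }k\in\N.
\end{align*}
A formula $\varphi$ is \define{bi-relationally falsifiable} if
$\val\varphi\neq W\times T$ in some such model.
\end{definition}

Write $\gtl_\R$ for the set of formulas that are not real falsifiable, and $\gtl$
for the set of those that are not bi-relationally falsifiable. Our aim is a new
proof of the following.

\begin{thm}[\cite{ADFM22}]\label{thm:main}
The sets $\gtl_\R$ and $\gtl$ are equal, and membership in them is
\textsc{pspace}-complete.
\end{thm}

\section{Chain-valued versus bi-relational models}\label{sec:chains}

In this section we note that bi-relational semantics is a special case of
chain-valued semantics. If $W$ is a nonempty linear order, its downward closed
subsets form a chain $D(W)$ under inclusion, in which suprema are unions and infima
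are intersections.

\begin{lem}\label{lem:downsets}
The equation $V(\psi,t)=\{w\mid(w,t)\in\val\psi\}$ gives a bijection between
bi-relational models on $W$ and $(T,S)$ and $D(W)$-valuations on $(T,S)$.
\end{lem}

\begin{proof}
On both sides the variables receive arbitrary downward closed sets at each instant.
So it suffices to check that the clauses agree when applied to sets $A,B\in D(W)$.
This is immediate except for $\imp$ and $\dimp$. If $A\subseteq B$, their
bi-relational clauses give $W$ and $\varnothing$, as required. Otherwise fix
$u\in A\setminus B$. If $w\notin B$ then $\min\{u,w\}\in A\setminus B$, while if
$w\in B$ then every $v\le w$ is in $B$. Thus the clause for $\imp$ gives $B$. If
$w\in A$ then $\max\{u,w\}\in A\setminus B$, while if $w\notin A$ then no $v\ge w$
is in $A$. Thus the clause for $\dimp$ gives $A$.
\end{proof}

\begin{lem}\label{lem:realtobi}
Every real falsifiable formula is bi-relationally falsifiable.
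\end{lem}

\begin{proof}
Let $V$ be a real valuation on $\N$ with $V(\varphi,0)<1$. Remove the countably many
values of $V$ from $[0,1]$ to obtain a dense set $W\subseteq(0,1)$. The map
$f\colon[0,1]\to D(W)$ given by $f(r)=\{w\in W\mid w<r\}$ is strictly increasing
and preserves $0$, $1$, and all suprema. It also preserves every infimum whose
value lies outside $W$. Hence $f\circ V$ is a $D(W)$-valuation falsifying
$\varphi$, and Lemma~\ref{lem:downsets} applies.
\end{proof}

\section{States and lassos}\label{sec:lassos}

We now define the finite objects that will witness falsifiability. Fix a formula
$\varphi$. Let $\Sigma$ consist of its subformulas together with $\bot$ and $\top$,
and put $n=|\Sigma|$. An \define{eventuality} is a member of $\Sigma$ of the form
$\ps\psi$ or $\nec\psi$.

\begin{definition}
A \define{state} over a chain $C$ is a map $x\colon\Sigma\to C$ with $x(\bot)=0$
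and $x(\alpha*\beta)=x(\alpha)*x(\beta)$ for all $\alpha*\beta\in\Sigma$. For
states $x,y$ over $C$, we write $x\step y$ if
\[
x(\nx\psi)=y(\psi),\qquad x(\ps\psi)=x(\psi)\vee y(\ps\psi),\qquad
x(\nec\psi)=x(\psi)\wedge y(\nec\psi)
\]
whenever the formula on the left of the equation is in $\Sigma$.
\end{definition}

Every state takes the values $0$ and $1$. The relation $\step$ does not force
$\ps\psi$ and $\nec\psi$ to be the correct supremum and infimum. The next notion
makes up for this.

\begin{definition}[fulfilment]
Let $a,y$ be states over $C$. We say that $y$ \define{fulfils} the eventuality
$\ps\psi$ \define{for} $a$ if $y(\psi)$ is strictly above every value of $a$ that
is strictly below $a(\ps\psi)$. Dually, $y$ fulfils $\nec\psi$ for $a$ if $y(\psi)$
is strictly below every value of $a$ that is strictly above $a(\nec\psi)$.
\end{definition}

Two tuples of states, possibly over different chains, are \define{similar}, written
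$(x_1,\dots,x_k)\sim(y_1,\dots,y_k)$, if
\[
x_i(\alpha)\le x_j(\beta)\iff y_i(\alpha)\le y_j(\beta)
\qquad\text{for all }i,j\le k\text{ and }\alpha,\beta\in\Sigma.
\]
Composing a tuple with a strictly increasing map that is defined on its values and
preserves $0$ and $1$ gives a similar tuple of states. The statements
`$x(\varphi)<1$', `$x\step y$', `$x\sim y$', and `$y$ fulfils $\theta$ for $x$'
involve only comparisons between values, so their truth depends only on the
similarity class of $(x,y)$. We use these two facts without further comment.

\begin{definition}[lasso]\label{def:lasso}
A \define{lasso} for $\varphi$ is a sequence $x_0\step x_1\step\dots\step x_m$ of
real states, together with an index $i<m$, such that
\begin{enumerate}
\item $x_0(\varphi)<1$;
\item\label{it:similar} $x_m\sim x_i$;
\item\label{it:fulfil} each eventuality is fulfilled for $x_i$ by some $x_j$ with
$i\le j<m$.
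\end{enumerate}
\end{definition}

\begin{example}
Let $\varphi=\nec\neg\neg p\imp\neg\neg\nec p$. For $0<r<1$, let $x^r$ be the state
giving $p$, $\nec p$, and $\nec\neg\neg p$ the values $r$, $0$, and $1$. Then
$x^r(\varphi)=0$, and $x^{1/2}\step x^{1/4}\step x^{1/2}$ is a lasso with $i=0$.
Repeating it unchanged does not give a model, since the infimum of $p$ would be
$1/4$. We do get a model if, on successive passes, $1/4$ is replaced by numbers
tending to $0$.
\end{example}

\section{From lassos to real models}\label{sec:unwind}

In this section we show that the repair made in the example is always possible. An
\define{automorphism} is an increasing bijection $h\colon[0,1]\to[0,1]$; we write
$hx$ for $h\circ x$. By linear interpolation, any strictly increasing map between
finite subsets of $[0,1]$ that fixes $0$ and $1$ extends to an automorphism. In
particular, \emph{if two tuples of real states are similar, then some automorphism
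sends one to the other}.

\begin{lem}[stretching]\label{lem:stretch}
Let $a,b,y$ be real states such that $a\sim b$ and $y$ fulfils $\theta$ for $a$,
and let $\eps>0$. There is an automorphism $h$ with $ha=b$ and
\[
hy(\psi)>b(\theta)-\eps\ \text{ if }\theta=\ps\psi,\qquad
hy(\psi)<b(\theta)+\eps\ \text{ if }\theta=\nec\psi.
\]
\end{lem}

\begin{proof}
Let $\theta=\ps\psi$; the other case is order dual. If $y(\psi)\ge a(\theta)$, any
automorphism with $ha=b$ will do. Otherwise $a(\theta)>0$, so $a$ has a largest
value $a(\chi)$ strictly below $a(\theta)$. By fulfilment,
$a(\chi)<y(\psi)<a(\theta)$. Since $a$ takes no value strictly between $a(\chi)$
and $a(\theta)$, the map $a(\alpha)\mapsto b(\alpha)$ remains strictly increasing
if we extend it by sending $y(\psi)$ to any point strictly between $b(\chi)$ and
$b(\theta)$. Choose a point within $\eps$ of $b(\theta)$ and interpolate.
\end{proof}

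\begin{prop}\label{prop:unwind}
If $\varphi$ has a lasso, then it is real falsifiable.
\end{prop}

\begin{proof}
Let $x_0,\dots,x_m$ be a lasso with index $i$. Choose a sequence
$\theta_1,\theta_2,\dots$ of eventualities in which each occurs infinitely often.
We define automorphisms $h_0,h_1,\dots$ such that
\[
h_kx_i=h_{k-1}x_m\qquad\text{for all }k\ge1.
\]
Let $h_0$ be the identity. Given $h_{k-1}$, we have $h_{k-1}x_m\sim x_m\sim x_i$.
Let $h_k$ be given by Lemma~\ref{lem:stretch} with $a=x_i$, $b=h_{k-1}x_m$,
$\theta=\theta_k$, $\eps=1/k$, and $y$ a state $x_j$, with $i\le j<m$, that fulfils
$\theta_k$ for $x_i$. (If there are no eventualities, take any $h_k$ satisfying the
displayed equation.)

Let $z_0,z_1,\dots$ be the sequence
\[
x_0,\dots,x_{i-1},\quad h_0x_i,\dots,h_0x_{m-1},\quad
h_1x_i,\dots,h_1x_{m-1},\quad\dots
\]
Then $z_0=x_0$, and $z_t\step z_{t+1}$ for all $t$; at the end of a block this is
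because $h_{k-1}x_{m-1}\step h_{k-1}x_m=h_kx_i$.

Fix $\ps\psi\in\Sigma$ and $t\in\N$, and let $c=\sup_{u\ge t}z_u(\psi)$. We claim
that $z_t(\ps\psi)=c$. For every $s\ge t$, iterating the definition of $\step$ gives
\begin{equation}\label{eq:unfold}
z_t(\ps\psi)=z_t(\psi)\vee\dots\vee z_{s-1}(\psi)\vee z_s(\ps\psi).
\end{equation}
As $s$ is arbitrary, $z_t(\ps\psi)\ge c$. Now let $\eps>0$. Take $k>1/\eps$ such
that $\theta_k=\ps\psi$ and the block $h_kx_i,\dots,h_kx_{m-1}$ starts at a
position $s\ge t$. By the choice of $h_k$,
\begin{equation}\label{eq:approx}
z_s(\ps\psi)<z_u(\psi)+\eps\qquad\text{for some }u\ge s.
\end{equation}
For this $s$, every term on the right of \eqref{eq:unfold} is less than $c+\eps$.
This proves the claim. Dually, $z_t(\nec\psi)=\inf_{u\ge t}z_u(\psi)$ for all
$\nec\psi\in\Sigma$.

Let $V$ be a real valuation on $\N$ with $V(p,t)=z_t(p)$ for the variables
$p\in\Sigma$. We have shown that the $z_t$ obey the clauses for $\ps$ and $\nec$,
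and they obey the remaining clauses by the definitions of state and of $\step$. By
induction, $V(\psi,t)=z_t(\psi)$ for all $\psi\in\Sigma$. In particular
$V(\varphi,0)=x_0(\varphi)<1$.
\end{proof}

\section{From chain-valued models to lassos}\label{sec:extract}

The converse needs only the pigeonhole principle, and it holds over every chain.

\begin{prop}\label{prop:extract}
If $\varphi$ is $C$-falsifiable for some chain $C$, then it has a lasso.
\end{prop}

\begin{proof}
Let $V$ be a $C$-valuation on $\N$ with $V(\varphi,0)<1$, and put
$x_t(\psi)=V(\psi,t)$ for $\psi\in\Sigma$. These are states, and
$x_t\step x_{t+1}$. States fall into finitely many similarity classes, so there is
an $i$ such that $x_t\sim x_i$ for infinitely many $t$.

Let $\ps\psi\in\Sigma$. If $x_i(\ps\psi)=0$, then $x_i$ vacuously fulfils $\ps\psi$
for $x_i$. Otherwise let $c$ be the largest value of $x_i$ strictly below
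$x_i(\ps\psi)=\sup_{j\ge i}x_j(\psi)$. Then $x_j(\psi)>c$ for some $j\ge i$, and
this $x_j$ fulfils $\ps\psi$ for $x_i$. Formulas $\nec\psi$ are dual. Choose one
such $j$ for each eventuality, and then choose $m$ larger than $i$ and all these
$j$, with $x_m\sim x_i$. The states $x_0,\dots,x_m$ take finitely many values.
Mapping these strictly increasingly into $[0,1]$, with $0$ and $1$ preserved, gives
a lasso.
\end{proof}

\begin{thm}\label{thm:lasso}
The following are equivalent:
\begin{enumerate}
\item $\varphi$ is real falsifiable;
\item $\varphi$ is bi-relationally falsifiable;
\item $\varphi$ is $C$-falsifiable for some chain $C$;
\item $\varphi$ has a lasso.
\end{enumerate}
In particular, $\gtl_\R=\gtl$.
\end{thm}

\begin{proof}
Each statement implies the next, and the last implies the first, by
Lemma~\ref{lem:realtobi}, Lemma~\ref{lem:downsets}, Proposition~\ref{prop:extract},
and Proposition~\ref{prop:unwind} respectively.
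\end{proof}

\section{PSPACE completeness}\label{sec:pspace}

We begin with the lower bound. Classical $\ltl$ is the logic of
$\{0,1\}$-valuations. Its satisfiability problem, and hence its validity problem,
is \textsc{pspace}-complete already for formulas whose only tenses are $\nx$ and
$\ps$~\cite[Theorem~4.1]{SC85}.

\begin{prop}\label{prop:hard}
Membership in $\gtl_\R$ is \textsc{pspace}-hard.
\end{prop}

\begin{proof}
Obtain $\varphi^\bullet$ from $\varphi$ by replacing each variable $p$ with
$\neg\neg p$. Given a real valuation $V$, let $V'$ be the $\{0,1\}$-valuation with
$V'(p,t)=V(\neg\neg p,t)$. By induction, $V(\varphi^\bullet,t)=V'(\varphi,t)$. Every
$\{0,1\}$-valuation arises as some $V'$, namely from itself. So $\varphi$ is
classically valid if and only if $\varphi^\bullet\in\gtl_\R$.
\end{proof}

For the upper bound we guess a lasso one state at a time, remembering only the
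current state and one earlier state, up to similarity of the pair. Let
$G=\{k/(3n)\mid 0\le k\le3n\}$. Three states take at most $3n$ values between them,
so every triple of real states is similar to a triple of states over $G$.

The algorithm stores a pair $(a,x)$ of states over $G$. To make a \define{move}, it
guesses states $a',x',y'$ over $G$, rejects unless $(a',x')\sim(a,x)$ and
$x'\step y'$, and replaces $(a,x)$ by $(a',y')$.

\begin{lem}\label{lem:move}
Suppose that $(a,x)\sim(b,y)$, where $b,y$ are real states. Up to similarity, the
pairs obtainable from $(a,x)$ by one move are exactly the pairs $(b,z)$ with $z$ a
real state and $y\step z$.
\end{lem}

\begin{proof}
If $y\step z$, guess a triple $(a',x',y')\sim(b,y,z)$ over $G$. Conversely, suppose
that a move successfully guesses $a',x',y'$. Then $(a',x')\sim(b,y)$, so there is
an automorphism $h$ with $ha'=b$ and $hx'=y$. For $z=hy'$ we have $y\step z$ and
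$(a',y')\sim(b,z)$.
\end{proof}

On input $\varphi$, the algorithm proceeds as follows.
\begin{enumerate}
\item Guess a state $x$ over $G$, reject unless $x(\varphi)<1$, and set $a:=x$.
\item\label{line:prefix} Make a nondeterministically chosen number of moves,
possibly none.
\item\label{line:reset} Set $a:=x$, and let $E$ be the set of all eventualities.
\item\label{line:loop} Delete from $E$ the eventualities that $x$ fulfils for $a$,
and then make a move.
\item\label{line:test} If $E=\varnothing$ and $x\sim a$, accept. Otherwise return to
line~\ref{line:loop}.
\end{enumerate}

\begin{prop}\label{prop:algorithm}
The algorithm uses polynomial space, and it has an accepting computation if and
only if $\varphi$ has a lasso.
\end{prop}

\begin{proof}
It stores five states, of $O(n\log n)$ bits each, and a subset of $\Sigma$. All its
tests take polynomial time.

Say that a computation \emph{follows} a sequence $x_0\step x_1\step\cdots$ of real
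states if, after $j$ moves, $(a,x)\sim(x_0,x_j)$ before line~\ref{line:reset} is
executed and $(a,x)\sim(x_i,x_j)$ afterwards. Here $i$ is the number of moves made
in line~\ref{line:prefix}. By Lemma~\ref{lem:move} and induction on $j$, every
accepting computation follows some sequence with $x_0(\varphi)<1$. For the same
reason every lasso is followed, with its own index $i$, by some computation, until
the lasso ends or the computation accepts. In a computation following such a
sequence, the test in line~\ref{line:test} succeeds after $m$ moves exactly when
conditions \ref{it:similar} and \ref{it:fulfil} of Definition~\ref{def:lasso} hold.
So an accepting computation yields a lasso, and a lasso $x_0,\dots,x_m$ yields a
computation that accepts after at most $m$ moves.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:lasso} we have $\gtl_\R=\gtl$, and by
Proposition~\ref{prop:algorithm} the complement of this set is in nondeterministic
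polynomial space. That class equals \textsc{pspace} by Savitch's
theorem~\cite{Sav70}, and \textsc{pspace} is closed under complement. Hardness is
Proposition~\ref{prop:hard}.
\end{proof}

\section{Until and the past tenses}\label{sec:past}

In \cite{ADFM25}, Theorem~\ref{thm:main} is extended to a language with `until' and
past tenses, and $S$ is required to be a bijection. We show that our proof extends
too. We may now take the flow to be $\mathbb Z$. The clause for `until' is
\[
V(\alpha\until\beta,t)=\sup_{u\ge t}\,
\bigl(V(\alpha,t)\wedge\dots\wedge V(\alpha,u-1)\wedge V(\beta,u)\bigr),
\]
and the past tenses $\mathsf Y,\mathsf H,\since$ are the mirror images of
$\nx,\nec,\until$. The bi-relational clauses are the corresponding unions and
intersections, so Section~\ref{sec:chains} and Proposition~\ref{prop:hard} carry
over unchanged.

Add to the definition of $x\step y$ the equations
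\begin{align*}
x(\alpha\until\beta)&=x(\beta)\vee(x(\alpha)\wedge y(\alpha\until\beta)),&
y(\mathsf Y\psi)&=x(\psi),\\
y(\alpha\since\beta)&=y(\beta)\vee(y(\alpha)\wedge x(\alpha\since\beta)),&
y(\mathsf H\psi)&=y(\psi)\wedge x(\mathsf H\psi).
\end{align*}
They hold for consecutive instants of any $C$-valuation, as $\wedge$ distributes
over suprema in a chain. The formulas $\theta=\alpha\until\beta$ and
$\theta=\alpha\since\beta$ count as eventualities, fulfilled by $y$ for $a$ when
$y(\beta)$ is strictly above every value of $a$ strictly below $a(\theta)$. The
eventuality $\mathsf H\psi$ is treated like $\nec\psi$. Lemma~\ref{lem:stretch}
still applies, since its proof uses only the definition of fulfilment. A lasso now
has two halves starting from the same state $x_0$. One follows $\step$ and fulfils
the future eventualities; the other follows the converse of $\step$ and fulfils the
past ones.

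The proof of Proposition~\ref{prop:extract} produces each half, because
$V(\alpha\until\beta,i)\le\sup_{j\ge i}V(\beta,j)$, and symmetrically for $\since$.
The algorithm saves its initial guess and runs once in each direction from it. The
construction in Proposition~\ref{prop:unwind}, applied to each half, gives states
$(z_t)_{t\in\mathbb Z}$ with $z_t\step z_{t+1}$. Up to symmetry, the only new clause
to verify is that for $\theta=\alpha\until\beta$. Put
\[
d=z_t(\theta),\qquad
c=\sup_{u\ge t}\,\bigl(z_t(\alpha)\wedge\dots\wedge z_{u-1}(\alpha)\wedge
z_u(\beta)\bigr).
\]
Iterating the equation for $\until$ gives $d\ge c$. Suppose that $d>c$. If
$z_s(\theta)\ge d$ and $z_u(\alpha)\ge d$ for all $t\le u<s$, then $z_s(\beta)\le c$
by the definition of $c$, and so the equation for $\until$ gives $z_s(\alpha)\ge d$
and $z_{s+1}(\theta)\ge d$. By induction, $z_s(\theta)\ge d$ and $z_s(\beta)\le c$
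for all $s\ge t$. But as in \eqref{eq:approx}, with $\eps=d-c$, there are
$u\ge s\ge t$ such that $z_s(\theta)<z_u(\beta)+\eps\le d$, a contradiction. Hence
$d=c$, and Theorem~\ref{thm:main} holds for the larger language.

\section{Concluding remarks}

Although $\gtl$ lacks the finite model property, every falsifiable formula has a
real countermodel that is ultimately periodic up to automorphisms of $[0,1]$, as far
as its subformulas are concerned. This is enough to run the classical argument for
$\ltl$. The finite quasimodel property of \cite{ADFM22} is bypassed rather than
reproved, and we have not addressed the axiomatisation in \cite{ADFM25}, whose
completeness proof also rests on quasimodels. It would be interesting to know
whether lassos can shorten that proof as well.

\end{document}
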